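\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\frC}{\mathfrak{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\capacity}{cap}

\title{The Exact Exponential Rate of Linear Cover Times}
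\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponential rate of the probability that simple random walk covers the torus $(\Z/N\Z)^d$ within $uN^d$ steps, for every $d\ge2$ and $u>1$. The rate is the value of an entropy variational problem. We show that such a rate exists along every locally convergent hyperfinite sequence of bounded-degree graphs of superlinear growth, and that it depends only on the local limit. On the torus we also prove a process-level large deviation principle at speed $N^d$ for the local times. For $d\ge3$ its rate function vanishes exactly on mixtures of random interlacements, which yields a characterization of interlacements as entropy maximizers.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
The time a random walk needs to visit every vertex of a graph is a basic quantity in the theory of Markov chains, and the torus $\T_N=(\Z/N\Z)^d$ has long been its main test case. Let $\frC_N$ be the cover time of $\T_N$ by discrete-time simple random walk $X$, and let $\P$ be the law of $X$ with a uniform starting point. For $d\ge3$, $\frC_N$ is asymptotic to $g(0)N^d\log N^d$, where $g$ is the Green function of $\Z^d$, and it has Gumbel fluctuations \cite{Bel13}. For $d=2$ it has order $N^2\log^2N$ \cite{DPRZ}. Limit laws in that case were obtained recently in \cite{Zhou} and, for Brownian motion, in \cite{DRZ}.

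This article concerns walks that cover much faster. Covering within a fraction $\gamma\in(0,1)$ of the typical time has stretched exponential probability. The exponent was found in \cite{CGPV} for $d=2$. For $d\ge3$, Li, Shi and Xu \cite{LSX} matched the upper bound coming from \cite{GdH,CGPV}, and proved that the probability is $\exp(-(1+o(1))N^{d(1-\gamma)})$ when $\gamma>\frac{d+2}{2d}$. See \cite{LS} for related results on interlacements and the free field.

At the far end of the tail lies the event $\{\frC_N\le uN^d\}$ with $u$ fixed. Benjamini, Gurel-Gurevich and Morris \cite{BGM} proved that covering a bounded-degree graph in linear time is exponentially unlikely, and Dubroff and Kahn \cite{DK} removed the degree bound. These theorems do not identify the constant in the exponent, and \cite{LSX} points to the sharp rate on the torus as a hard open problem. To our knowledge, even the existence of a rate was unknown for every $d\ge2$. We solve this problem.

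\medskip
Our formula describes a path through its \emph{stacks}. Let $\CW$ be the set of finite words in the alphabet $\{\pm e_1,\dots,\pm e_d\}$, including the empty word $\varnothing$. The stack $\xi^t_x\in\CW$ lists, in chronological order, the steps that the walk takes from $x$ before time $t$. We extend $\xi^t$ periodically to $\Z^d$. A letter $a$ in the stack at $x$ is viewed as an arrow from $x$ to $x+a$, and the last letter is the \emph{top arrow}. A configuration $\xi\in\CW^{\Z^d}$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] for every $x$, the length $|\xi_x|$ equals the number of arrows pointing to $x$;
\item[(A2)] the top arrows form no directed cycle.
\end{itemize}
Let $\CM$ be the set of translation-invariant laws $\mu$ on admissible configurations with finite density $\rho(\mu)=\E_\mu|\xi_0|$. With $h(\mu)$ the entropy per site, set
\begin{equation}\label{eq:H}
\CH(\mu)=\rho(\mu)\log(2d)-h(\mu).
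\end{equation}

\begin{theorem}\label{thm:torus}
For $d\ge2$ and $u>1$,
\[
\lim_{N\to\infty}\frac{\log\P(\frC_N\le uN^d)}{N^d}=-I_d(u),
\]
where
\begin{equation}\label{eq:var}
I_d(u)=\min\big\{\CH(\mu):\ \mu\in\CM,\ \rho(\mu)\le u,\ \mu(\xi_0=\varnothing)=0\big\}.
\end{equation}
The function $I_d$ is positive, convex, continuously differentiable and strictly decreasing. It tends to $0$ as $u\to\infty$, and to the value of \eqref{eq:var} at $u=1$ as $u\downarrow1$. Every minimizer has density $u$. Conditionally on $\{\frC_N\le uN^d\}$, the laws of $\xi^{\lfloor uN^d\rfloor}$ are tight and all their limit points are minimizers.
\end{theorem}

The existence of the rate is not special to tori. Let $(G_n)$ be finite connected graphs with degrees at most $D$. Write $|G_n|$ for the number of vertices and $\frC(G_n)$ for the cover time. We assume the following.
\begin{itemize}
\item[(H1)] \emph{Local convergence.} For each $r$, the ball of radius $r$ around a uniform vertex of $G_n$ converges in law to the ball $\mathsf B(o,r)$ of a random rooted graph $(G_\infty,o)$.
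\item[(H2)] \emph{Hyperfiniteness.} For each $\eps>0$ there is $K$ such that every $G_n$ can be split into components of size at most $K$ by deleting at most $\eps|G_n|$ edges.
\item[(H3)] \emph{Superlinear growth.} $|\mathsf B(o,r)|/r\to\infty$ in probability as $r\to\infty$.
\end{itemize}
Examples are boxes and tori in dimension $d\ge2$, connected F\o lner sets in amenable Cayley graphs of superlinear growth, and bounded-degree planar graphs satisfying (H1) and (H3).

\begin{theorem}\label{thm:local}
Assume (H1)--(H3). There are $u_c\in[1,2]$ and $I:(u_c,\infty)\to(0,\infty)$, depending only on the law of $(G_\infty,o)$, such that for any starting points $x_n$,
\[
\lim_{n\to\infty}\frac{\log\P_{x_n}\big(\frC(G_n)\le u|G_n|\big)}{|G_n|}=-I(u)\qquad\text{for all }u>u_c.
\]
For $u<u_c$ the probability is zero for large $n$. The function $I$ is convex, non-increasing and continuously differentiable, and $I'(u_c+)=-\infty$.
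\end{theorem}

On the torus, the functional $\CH$ governs all volume-order deviations of the local times $\ell^t_x=|\xi^t_x|$. Fix $u>0$, let $\tau_x$ be the shift by $x$, and define the empirical field
\[
\CR_N=N^{-d}\sum_{x\in\T_N}\delta_{\tau_x\ell^{t}},\qquad t=\lfloor uN^d\rfloor.
\]
It belongs to the space $\CP_u$ of translation-invariant laws on $\N^{\Z^d}$ with mean at most $u$. This space is compact and metrizable in the weak topology.

\begin{theorem}\label{thm:ldp}
For $d\ge2$ and $u>0$, $\CR_N$ satisfies a large deviation principle on $\CP_u$ with speed $N^d$ and rate function
\[
\CJ(\nu)=\min\big\{\CH(\mu):\ \mu\in\CM,\ (|\xi_x|)_{x\in\Z^d}\text{ has law $\nu$ under }\mu\big\},\qquad\min\emptyset=\infty.
\]
\end{theorem}

We also identify the zeros of the rate function. For $d\ge3$, let $\mu^v$ be the law of the stacks of random interlacements \cite{Szn10} at level $v\ge0$, with the trajectories read in the order of their labels.

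\begin{theorem}\label{thm:zero}
Every $\mu\in\CM$ satisfies $h(\mu)\le\rho(\mu)\log(2d)$. For $d\ge3$, equality holds if and only if $\mu=\int\mu^v\,\pi(dv)$ for a probability measure $\pi$ on $[0,\infty)$ with finite mean. For $d=2$, equality holds if and only if all stacks are almost surely empty.
\end{theorem}

The last two theorems determine the threshold at which an excess in a local statistic starts to have volume-order cost.

\begin{cor}\label{cor:threshold}
Let $d\ge3$ and let $f$ be a bounded function of finitely many local times. Let $\vartheta(v)$ be its mean under $\mu^v$, and put $\hat\vartheta(u)=\sup\{\int\vartheta\,d\pi:\int v\,\pi(dv)\le u\}$, the supremum being over probability measures on $[0,\infty)$. Then $N^{-d}\log\P(\CR_N(f)\ge a)$ has a negative upper limit if $a>\hat\vartheta(u)$, and tends to $0$ if $a<\hat\vartheta(u)$.
\end{cor}

For $f=1\{\ell_0\ge1\}$, Jensen's inequality gives $\hat\vartheta(u)=1-e^{-u/g(0)}$, the typical visited fraction \cite{Win}. Thus visiting any larger fraction of the torus is already exponentially unlikely in the volume.

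\subsection{Proof overview and discussion}
We begin with the upper bounds. If the walk is driven by independent instructions stored at the sites, then each letter in a prescribed family of stacks costs a factor $1/(2d)$. The number of available families is controlled by the entropy. This gives \eqref{eq:H}, once very long stacks have been truncated.

The lower bounds require us to turn a law $\mu\in\CM$ into many paths of a single walk. There are four stages.

\smallskip\noindent\textbf{Stage 1}: Tile the torus with large cubes separated by thin walls, and sample the stacks in each cube independently from $\mu$.

\smallskip\noindent\textbf{Stage 2}: Using (A1) and (A2), read the stacks in each cube as a family of excursions that start and end in the walls.

\smallskip\noindent\textbf{Stage 3}: Sew all the excursions into one path. They may carry a net current across each cube, and carrying this current back would take a number of steps comparable to the volume. We avoid this by allowing excursions to be run backwards, which changes neither their weights nor their local times. Only a parity obstruction remains. It is removed by traversing each edge of a spanning tree of the walls once or twice.

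\smallskip\noindent\textbf{Stage 4}: If time is left, let the walk spend it in a small region.

\smallskip
For Theorem \ref{thm:local} we combine sewing with a converse operation, which cuts a covering path into independent excursions. Excursions from many copies of a small graph can then be sewn together inside any much larger graph with similar local statistics. The delicate point is that a path may spend a positive fraction of its time on very few vertices. We handle this by cutting at a truncation level that depends on the path.

\medskip
Several ingredients have a history. Stacks of instructions go back to Diaconis and Fulton \cite{DF}, and the role of the last exits is that of the theorem of van Aardenne-Ehrenfest and de Bruijn \cite{AB} on Euler tours. The parity correction is the familiar one from the postman problem \cite{EJ}. Bounding a cover probability by modifying paths and counting preimages is the idea behind the loop insertion of \cite{LSX}. That surgery pays a constant per missed point, so it cannot give a sharp constant when a positive fraction of the points is missed. On $\Z^d$, Hamana and Kesten \cite{HK} obtained a rate for upward deviations of the range by approximate subadditivity in time.

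Theorem \ref{thm:ldp} is modelled on the large deviation principle for Gibbs fields \cite{FO}. Its closest analogue is the massless free field \cite{BD}, whose volume-order rate function also has many zeros. Deviations of interlacements and of the walk at the lower speed $N^{d-2}$ are studied in \cite{Szn19,CN}. A variational formula involving loops and interlacements is derived in \cite{Kon} for a different model, the interacting Bose gas.

\medskip
We close with some remarks on the scope of the results. Condition (H3) cannot be dropped. The cycle of length $n$ and the tree with three legs of length $n/3$ both converge to $\Z$. The first can be covered in $n-1$ steps, while the second needs about $4n/3$. We do not treat sequences that fail (H2).

We do not expect a closed form for $I_d$. Indeed, $\log(2d)-I_d(1+)$ is the maximal entropy of a translation-invariant partition of $\Z^d$ into oriented doubly infinite self-avoiding paths. The rate can however be approximated by finite computations with a polynomial error bound (Proposition \ref{prop:finite}). We leave open whether the minimizer in \eqref{eq:var} is unique, and whether the probability of following an exact Hamiltonian path has rate $I_d(1+)$.

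\subsection{Organization of this article}
Section \ref{sec:prelim} sets up notation and states the cutting and sewing propositions. Section \ref{sec:local} deduces Theorem \ref{thm:local} from them. Sections \ref{sec:upper} and \ref{sec:lower} contain the upper and lower bounds on the torus and complete Theorems \ref{thm:torus} and \ref{thm:ldp}. Section \ref{sec:zero} proves Theorem \ref{thm:zero} and its corollary. The two surgery propositions are proved in Section \ref{sec:surgery}, which is independent of Sections \ref{sec:local}--\ref{sec:zero}. Section \ref{sec:symbols} lists the main symbols. The appendices establish further properties of the rate.

Constants $c,C$ are positive and may change from line to line. They depend on $d$ or $D$, and on any other parameter that has been fixed at that point.

\section{Notation and preliminaries}\label{sec:prelim}
Graphs are simple with degrees at most $D$, and $\N=\{0,1,\dots\}$. We write $\P_x$ for the law of the walk from $x$, $X[0,s]$ for its range up to time $s$, and $\ell^s_y=|\{j<s:X_j=y\}|$ for its local time. On $\Z^d$ we put $\Lambda_L=\{1,\dots,L\}^d$ and $\Gamma_R=\{-R,\dots,R\}^d$. A function of a configuration is \emph{local} if it depends on finitely many sites.

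We denote Shannon entropy by $\Ent$. An $\N$-valued variable $Y$ satisfies $\Ent(Y)\le1+\log(1+\E Y)$, so $\Ent_\mu(\xi_0)<\infty$ for $\mu\in\CM$. By subadditivity,
\[
h(\mu)=\lim_{L\to\infty}L^{-d}\Ent_\mu(\xi_{\Lambda_L})=\inf_{L}L^{-d}\Ent_\mu(\xi_{\Lambda_L}),
\]
and $h$ is concave.

\subsection{Families of excursions}
Let $B$ be a finite proper subset of the vertex set $V$ of a connected graph. Let $\partial B$ be the set of oriented edges $(s,y)$ with $s\notin B$ and $y\in B$. An \emph{excursion} in $B$ is a path $(s,y_1,\dots,y_k,s')$ with $k\ge1$, $y_i\in B$ and $s,s'\notin B$. Its \emph{type} is the edge $(s,y_1)$ and its \emph{weight} is $\prod_{i=1}^k\deg(y_i)^{-1}$. The weight is invariant under reversal.

For $m\in\N^{\partial B}$, an \emph{$m$-family} is a list $\gamma=(\gamma_{e,i})_{e\in\partial B,\,1\le i\le m_e}$, where $\gamma_{e,i}$ is an excursion of type $e$. The product of the weights defines a probability measure $\Q_{B,m}$ on $m$-families. It is the law of independent walks that enter $B$ through the prescribed edges and stop when they leave $B$. Let $\ell_y$ be the total number of visits of the family to $y\in B$, and set
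\[
|\ell|=\sum_{y\in B}\ell_y,\qquad \|m\|=\sum_{e:\,m_e\ge1}m_e(1+\log m_e).
\]

The next two propositions pass between one walk and a family of independent excursions. Their proofs are deferred to Section \ref{sec:surgery}.

\begin{prop}[Cutting]\label{prop:cut}
For $u\ge1$ and $\eta>0$ there are $\eps>0$ and $n_0$, depending only on $u,\eta,D$, with the following property. Let $G$ be connected with $n\ge n_0$ vertices, let $x\in V$, and let $Z\subset V$ satisfy $|Z|\le\eps n$. Then there are a proper subset $B$ of $V$, disjoint from $Z$, and $m\in\N^{\partial B}$ such that $|V\setminus B|+\|m\|\le\eta n$ and
\[
\Q_{B,m}\big(\ell\ge1\text{ on }B,\ |\ell|\le un\big)\ge e^{-\eta n}\,\P_x\big(\frC(G)\le un\big).
\]
\end{prop}

\begin{prop}[Sewing]\label{prop:sew}
Let $G$ be finite and connected, $B\subsetneq V$ and $m\in\N^{\partial B}$. Let $T$ be a connected set containing $V\setminus B$, and let $x\in T$. Let $t\ge0$ and $\kappa\ge\|m\|+2|T|$, and let $\CA$ be a set of functions $B\to\N$ of total mass at most $t$. Then there is an integer $s\le t+\kappa$ such that
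\[
\P_x\big(X_s=x,\ T\subset X[0,s],\ \ell^s\text{ agrees off $T$ with an element of }\CA\big)\ge e^{-\Phi(\kappa,t)}\,\Q_{B,m}(\ell\in\CA),
\]
where $\Phi(\kappa,t)=C_1\kappa\log(e+t/\kappa)$ and $C_1$ depends only on $D$.
\end{prop}

Note that $\Phi$ is increasing in both variables, that $\Phi(\kappa n,tn)=n\Phi(\kappa,t)$, and that $\Phi(\kappa,t)\to0$ as $\kappa\to0$.

\subsection{Two facts about graphs}
We use (H2) only through a theorem of Newman and Sohler \cite{NS}, in the form given in \cite[Theorem 5]{Elek}.

\begin{prop}[\cite{NS,Elek}]\label{prop:NS}
Assume (H2) and let $\eps>0$. There are $r$ and $\delta>0$ with the following property. Let $G'$ be a graph, not necessarily connected, with $|G'|=|G_n|$ and degrees at most $D$. Suppose that the laws of the $r$-ball around a uniform vertex of $G'$ and of $G_n$ are within $\delta$ in total variation. Then the vertex sets can be identified so that the two edge sets differ in at most $\eps|G_n|$ edges.
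\end{prop}

The role of (H3) is to make sparse sets cheap to connect.

\begin{lemma}\label{lem:connect}
Assume (H1) and (H3). For every $\delta>0$ there is $\eta>0$ such that, for large $n$, every set of at most $\eta|G_n|$ vertices of $G_n$ lies in a connected set of at most $7\delta|G_n|$ vertices.
\end{lemma}
\begin{proof}
Call $x$ good if $|\mathsf B(x,R)|\ge R/\delta$. Choose $R\ge1$ so that, for large $n$, at most $\delta|G_n|$ vertices are not good. Let $W$ be a maximal set of good vertices at mutual distances greater than $2R$. Then $|W|\le\delta|G_n|/R$, and every good vertex is within distance $2R$ of $W$.

Given a nonempty set $A$, start with $T$ equal to one point of $A$. As long as $(A\cup W)\setminus T$ is nonempty, add to $T$ a shortest path $z_0,\dots,z_k$ from $T$ to that set. Suppose that $z_i$ is good, and take $w\in W$ within distance $2R$ of it. If $w\in T$, minimality of the path gives $i\le2R$. If $w\notin T$, it gives $k\le i+2R$. Hence each step adds at most $4R+1\le5R$ good vertices. At the end,
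\[
|T|\le\delta|G_n|+5R(|A|+|W|)\le6\delta|G_n|+5R|A|.
\]
Take $\eta=\delta/(5R)$.
\end{proof}

\subsection{Stacks and excursions}
Let $B\subset\Z^d$ be finite. By running the excursions of an $m$-family one after another, in a fixed order of the indices $(e,i)$, we obtain a stack at each site of $B$. The stacks determine the family, so we also regard $\Q_{B,m}$ as a law on $\CW^B$. For a configuration $\xi$ and $(s,y)\in\partial B$, let $m_{(s,y)}(\xi)$ be the number of arrows of $\xi$ from $s$ to $y$. Write $|\xi_B|=\sum_{x\in B}|\xi_x|$.

\begin{lemma}\label{lem:replay}
If $\xi$ is admissible, then $\Q_{B,m(\xi)}(\xi_B)=(2d)^{-|\xi_B|}$.
\end{lemma}
\begin{proof}
We must show that some $m(\xi)$-family has stacks $\xi_B$. Send in the walkers one at a time. Each of them follows the first unused arrow at its current site until it leaves $B$. By (A1), the number of arrivals at $x\in B$ never exceeds $|\xi_x|$. So a walker always finds an unused arrow, and every walker eventually leaves.

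At the end, arrivals equal departures at each site of $B$, and all the entrances have been used. By (A1), the number $r_x$ of unused arrows at $x\in B$ therefore equals the number of unused arrows from $B$ to $x$. Summing over $x$ shows that no unused arrow points out of $B$. If $r_x>0$, the top arrow at $x$ is unused, so it points to some $y\in B$ with $r_y>0$. Iterating produces a cycle of top arrows, contrary to (A2). Thus all arrows are used.
\end{proof}

Let $\mu\in\CM$, $\Lambda=\Lambda_L$ and $m=m(\xi)\in\N^{\partial\Lambda}$. Lemma \ref{lem:replay} computes the averaged relative entropy
\[
\Delta_L(\mu):=\E_\mu\log\frac{\mu(\xi_\Lambda\mid m)}{\Q_{\Lambda,m}(\xi_\Lambda)}=\rho(\mu)L^d\log(2d)-\Ent_\mu(\xi_\Lambda\mid m).
\]
Each of the $2dL^{d-1}$ coordinates of $m$ has mean at most $\rho(\mu)$. Since $\Ent_\mu(\xi_\Lambda\mid m)\ge L^dh(\mu)-\Ent_\mu(m)$, we get
\begin{equation}\label{eq:Delta}
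0\le\Delta_L(\mu)\le L^d\CH(\mu)+2d\big(1+\log(1+\rho(\mu))\big)L^{d-1}.
\end{equation}
Letting $L\to\infty$ shows that $\CH\ge0$. The entropy inequality, applied for each value of $m$, gives
\begin{equation}\label{eq:entineq}
\E_\mu\phi(\xi_\Lambda)\le\Delta_L(\mu)+\E_\mu\log\Q_{\Lambda,m}[e^{\phi}]
\end{equation}
for every $\phi:\CW^\Lambda\to[-\infty,\infty)$ that is bounded above.

\subsection{Random interlacements}\label{sec:RI}
Let $d\ge3$. Random interlacements at level $v$ are a translation-invariant Poisson cloud of doubly infinite transient trajectories with distinct labels in $[0,v]$; see \cite{Szn10}. Let $A$ be finite and nonempty, with capacity $\capacity(A)$ and normalized equilibrium measure $\bar e_A$. The number of trajectories meeting $A$ is Poisson with mean $v\capacity(A)$. Listed by label and followed from their first visit to $A$, these trajectories are independent simple random walks started from $\bar e_A$.

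Let $\chi_A$ be the law of the stacks left on $A$ by one such walk. Under $\mu^v$, $\xi_A$ is the sitewise concatenation of a Poisson$(v\capacity(A))$ number of independent samples from $\chi_A$. In particular $\rho(\mu^v)=v$. Property (A1) clearly holds. Property (A2) holds because a top arrow always points to a site whose last visit comes later, in the order by label and then by time. Thus $\mu^v\in\CM$.

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}
Set $q_n(u)=\max_x\P_x(\frC(G_n)\le u|G_n|)$, and define the non-decreasing functions
\[
\overline a(u)=\limsup_{n\to\infty}\frac{\log q_n(u)}{|G_n|},\qquad
\underline a(u)=\liminf_{n\to\infty}\frac{\log\min_x\P_x(\frC(G_n)\le u|G_n|)}{|G_n|}.
\]
Both existence and convexity of the rate come from the following inequality.

\begin{prop}\label{prop:transfer}
Suppose that $\overline a(u_1),\overline a(u_2)>-\infty$. Let $\theta_1,\theta_2\ge0$ have sum one, and put $u=\theta_1u_1+\theta_2u_2$. For every $\delta>0$,
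\[
\underline a(u+\delta)\ge\theta_1\overline a(u_1)+\theta_2\overline a(u_2)-3\delta.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:local} assuming Proposition \ref{prop:transfer}]
Let $u_c=\inf\{u:\overline a(u)>-\infty\}$. A covering path has at least $|G_n|-1$ steps, and a depth-first tour has fewer than $2|G_n|$, so $u_c\in[1,2]$. If $q_n(u)>0$, then $q_n(u)\ge D^{-u|G_n|}$. Hence, for $u<u_c$, we have $q_n(u)=0$ for large $n$.

Proposition \ref{prop:transfer} with $\theta_1=1$ gives $\overline a(u)\le\underline a(u+)$. Therefore $\overline a(u+)=\underline a(u+)$, and we call this value $a(u)$. By the same proposition, $a$ is concave on $(u_c,\infty)$. It is finite there, and hence continuous. Since $a(u-\delta)\le\underline a(u)\le\overline a(u)\le a(u)$ for all $\delta>0$, the limit in the theorem exists, with $I=-a$.

By \cite[Theorem 1.1]{BGM}, $q_n(u)\le e^{-\alpha|G_n|}$ for some $\alpha=\alpha(D,u)>0$ and all large $n$, so $I>0$. Two sequences with the same local limit can be merged into one sequence satisfying (H1)--(H3), so they have the same $u_c$ and $I$. The statements about $I'$ are proved in Appendix \ref{app:smooth}.
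\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Note that $u_1,u_2\ge1$. Choose $\kappa\in(0,\delta)$ with $\Phi(\kappa,u)\le\delta$. By Lemma \ref{lem:connect}, choose $\eta\le\kappa/3$ so that, for large $n$, any $3\eta|G_n|$ vertices lie in a connected set of size at most $\kappa|G_n|/3$. Let $\eps$ and $n_0$ be as in Proposition \ref{prop:cut}, for this $\eta$ and both values $u_i$.

Choose $n_1,n_2$ with $|G_{n_i}|\ge n_0$ and $\log q_{n_i}(u_i)\ge(\overline a(u_i)-\delta)|G_{n_i}|$. Let $G'_n$ be the disjoint union of
\[
k_i=\lfloor\theta_i|G_n|/|G_{n_i}|\rfloor\quad\text{copies of }G_{n_i},\qquad i=1,2,
\]
and of enough isolated vertices to make $|G'_n|=|G_n|$. We take $n_1,n_2$ large enough that, by (H1) and Proposition \ref{prop:NS}, the following holds for all large $n$. The vertex sets of $G_n$ and $G'_n$ can be identified so that every vertex outside a set $Z$, with $|Z|\le\eps\eta|G_n|$, has the same neighbours in both graphs.

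Discard the copies in which $Z$ has density greater than $\eps$. Together they contain at most $\eta|G_n|$ vertices. In each remaining copy of $G_{n_i}$, apply Proposition \ref{prop:cut} with $u_i$, with the trace of $Z$, and with a starting point that attains $q_{n_i}(u_i)$. Let $B$ be the union of the resulting sets, and let $m$ collect the resulting vectors.

Since $B\cap Z=\emptyset$, the measure $\Q_{B,m}$ is the same in $G_n$ as in $G'_n$, where it is a product over the copies. Consequently $\|m\|\le\eta|G_n|$ and
\[
\Q_{B,m}\big(\ell\ge1\text{ on }B,\ |\ell|\le u|G_n|\big)\ge e^{-\eta|G_n|}\,q_{n_1}(u_1)^{k_1}q_{n_2}(u_2)^{k_2}.
\]
The complement of $B$ has at most $2\eta|G_n|+|G_{n_1}|+|G_{n_2}|$ vertices. For large $n$ and any $x$, this complement and $x$ therefore lie in a connected set $T$ of $G_n$ with $\|m\|+2|T|\le\kappa|G_n|$. Proposition \ref{prop:sew} now gives
\[
\frac{\log\P_x(\frC(G_n)\le(u+\kappa)|G_n|)}{|G_n|}\ge-\delta-\eta+\sum_{i=1}^2\theta_i\big(\overline a(u_i)-\delta\big).
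\]
As $\kappa,\eta\le\delta$, this proves the claim.
\end{proof}

\section{Proof of the upper bounds on the torus}\label{sec:upper}
One estimate serves for both Theorem \ref{thm:torus} and Theorem \ref{thm:ldp}.

\begin{prop}\label{prop:upper}
Let $N_j\to\infty$ and $t_j/N_j^d\to u<\infty$. Let $E_j$ be translation-invariant events of positive probability for the walk on $\T_{N_j}$, and let $\mu_j$ be the law of $\xi^{t_j}$ given $E_j$. Then $(\mu_j)$ is tight. If $\mu_j\to\mu$, then $\mu\in\CM$, $\rho(\mu)\le u$ and
\[
\limsup_{j\to\infty}N_j^{-d}\log\P(E_j)\le-\CH(\mu).
\]
\end{prop}
\begin{proof}
We drop the index $j$ from $N$, $t$ and $E$. The law $\mu_j$ is translation invariant, and $\E_{\mu_j}|\xi_0|=t/N^d$. This gives tightness, and $\rho(\mu)\le u$ by Fatou's lemma.

The stacks $\xi^t$ satisfy (A1) at every site other than $X_0$ and $X_t$. The top arrow of a site other than $X_t$ points to a site whose last visit in $[0,t]$ is later, so every cycle of top arrows contains $X_t$. Given $E$, both $X_0$ and $X_t$ are uniform. A violation of (A1) or (A2) in a fixed finite window thus has $\mu_j$-probability $O(N^{-d})$. It follows that $\mu\in\CM$.

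Fix $K$. Let $\bar\xi$ be obtained from $\xi$ by replacing each word longer than $K$ with a symbol $*$, and set $|*|=0$. Construct the walk by placing an infinite sequence of independent uniform letters at each site, the $i$-th of which is used at the $i$-th departure. The event $\{\bar\xi^t=\zeta\}$ prescribes the first $|\zeta_x|$ letters at each $x\in\T_N$. Hence
\[
\P(\bar\xi^t=\zeta\mid E)\le\P(E)^{-1}(2d)^{-\sum_{x\in\T_N}|\zeta_x|}.
\]
Take logarithms and average over the conditional law. Since $\T_N$ is covered by $\lceil N/L\rceil^d$ translates of $\Lambda_L$, subadditivity of entropy yields
\[
\log\P(E)\le\lceil N/L\rceil^d\Ent_{\mu_j}(\bar\xi_{\Lambda_L})-N^d\log(2d)\,\E_{\mu_j}|\bar\xi_0|.
\]
The variable $\bar\xi_{\Lambda_L}$ takes finitely many values, so we may pass to the limit. It is also a function of $\xi_{\Lambda_L}$. Therefore
\[
\limsup_{j\to\infty}N^{-d}\log\P(E)\le L^{-d}\Ent_\mu(\xi_{\Lambda_L})-\log(2d)\,\E_\mu\big[|\xi_0|;\,|\xi_0|\le K\big].
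\]
Let $K$ and $L$ tend to infinity.
\end{proof}

\section{Proofs of the lower bounds on the torus}\label{sec:lower}
The following proposition carries out the first three stages of the strategy. We first use it to finish the two theorems, and prove it in Section \ref{sec:build}. For a function $f$ of the local times, $\mu(f)$ denotes the mean of $f((|\xi_x|)_x)$ under $\mu$.

\begin{prop}\label{prop:lower}
Let $d\ge2$, $\mu\in\CM$ and $\delta>0$. Let $f_1,\dots,f_r$ be bounded local functions on $\N^{\Z^d}$. For large $N$ there are an integer $s\le(\rho(\mu)+\delta)N^d$ and an event determined by $X_0,\dots,X_s$, of $\P_0$-probability at least $\exp(-(\CH(\mu)+\delta)N^d)$, on which
\begin{itemize}
\item[(a)] $X_s=0$, and $\big|N^{-d}\sum_{x\in\T_N}f_i(\tau_x\ell^s)-\mu(f_i)\big|\le\delta$ for all $i$;
\item[(b)] $X[0,s]=\T_N$, provided that $\mu(\xi_0=\varnothing)=0$.
\end{itemize}
\end{prop}

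\subsection{Proofs of Theorems \ref{thm:torus} and \ref{thm:ldp}}
\begin{proof}[Proof of Theorem \ref{thm:torus} assuming Proposition \ref{prop:lower}]
The tori satisfy (H1)--(H3) and have Hamiltonian paths. So Theorem \ref{thm:local} applies with $u_c=1$. Let $I$ be the resulting rate.

If $u\ge1$ and $\mu$ satisfies the constraints in \eqref{eq:var}, Proposition \ref{prop:lower}(b) gives $I(u+\delta)\le\CH(\mu)+\delta$ for all $\delta>0$. Hence $I(u+)\le\CH(\mu)$.

Conversely, let $u>1$. Apply Proposition \ref{prop:upper} to the events $\{\frC_N\le uN^d\}$, with $t=\lfloor uN^d\rfloor$. On these events every site other than $X_t$ has a nonempty stack. So each limit point $\mu$ of the conditional laws satisfies the constraints in \eqref{eq:var}, and $\CH(\mu)\le I(u)=I(u+)$. Thus $I=I_d$, and every such $\mu$ is a minimizer.

For $u=1$, use the same argument with $u_j\downarrow1$ and with $N_j$ so large that
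\[
N_j^{-d}\log\P(\frC_{N_j}\le u_jN_j^d)\ge-I(u_j)-1/j.
\]
It produces $\mu$ satisfying the constraints at $u=1$, with $\CH(\mu)\le I(1+)$.

Lemma \ref{lem:infty} in the appendix shows that $I_d(u)\to0$ as $u\to\infty$. A positive convex function with this property is strictly decreasing. A minimizer of density less than $u$ would give $I_d(u')\le I_d(u)$ for some $u'\in(1,u)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp} assuming Proposition \ref{prop:lower}]
For $\nu\in\CP_u$, let $\overline b(\nu)$ be the infimum of $\limsup_NN^{-d}\log\P(\CR_N\in U)$ over open sets $U\ni\nu$. Define $\underline b(\nu)$ in the same way with $\liminf$. Since $\CP_u$ is compact, it suffices by \cite[Theorem 4.1.11]{DZ} to show that $\underline b=\overline b=-\CJ$.

Suppose that $\overline b(\nu)>-\infty$. Choose balls $U_j$ shrinking to $\nu$, and $N_j\to\infty$, such that the events $E_j=\{\CR_{N_j}\in U_j\}$ satisfy $N_j^{-d}\log\P(E_j)\ge\overline b(\nu)-1/j$. By translation invariance, the law of the local times given $E_j$ is $\E[\CR_{N_j}\mid E_j]$, which converges to $\nu$. Along a subsequence, Proposition \ref{prop:upper} gives $\mu\in\CM$ with local time law $\nu$ and $\overline b(\nu)\le-\CH(\mu)$.

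It remains to show that $\underline b(\nu)\ge-\CH(\mu)$ for every $\mu\in\CM$ with local time law $\nu$. Together with the previous paragraph, this also shows that the minimum defining $\CJ$ is attained.

Assume first that $\rho(\mu)<u$. Any neighbourhood of $\nu$ contains a set of the form $\{\nu':|\nu'(f_i)-\nu(f_i)|<2\delta\text{ for }i\le r\}$, with bounded local $f_i$ and with $\delta<u-\rho(\mu)$ as small as we like. Apply Proposition \ref{prop:lower}, and then require the walk to stay in $\Gamma_R$ from time $s$ to time $\lfloor uN^d\rfloor$.

The function $\prod_i\cos(\pi x_i/(2R+2))$ is an eigenfunction of the walk killed outside $\Gamma_R$, and it is maximal at $0$. So this confinement has probability at least $\cos(\pi/(2R+2))^{uN^d}$. It changes the local times at only $|\Gamma_R|$ sites. The law of $\CR_N$ is the same under $\P$ and $\P_0$. Letting $N\to\infty$, then $R\to\infty$ and $\delta\to0$, gives $\underline b(\nu)\ge-\CH(\mu)$.

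If $\rho(\mu)=u$, let $\mu_\theta$ be the mixture of $\mu$, with weight $\theta<1$, and of the empty configuration. Then $\rho(\mu_\theta)<u$, and $\CH(\mu_\theta)\le\theta\CH(\mu)$ by concavity of $h$. The local time law of $\mu_\theta$ tends to $\nu$ as $\theta\uparrow1$, so the bound follows from the first case.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}\label{sec:build}
The \emph{$L$-tiling} of $\T_N$ consists of the $k=\lfloor N/(L+1)\rfloor^d$ cubes
\[
\Lambda^z=(L+1)z+\Lambda_L,\qquad z\in\{0,\dots,\lfloor N/(L+1)\rfloor-1\}^d.
\]
No two of them are adjacent. Their complement contains $0$ and has at most $CN^d/L$ sites when $N\ge L^2$. It is a union of coordinate hyperplanes in all $d$ directions, and so it is connected because $d\ge2$. It remains connected if we add any of the cubes to it.

Write $\rho=\rho(\mu)$ and $\Lambda=\Lambda_L$. In this proof, $o(1)$ denotes a quantity that tends to zero when first $N\to\infty$ and then $L\to\infty$. Call $m\in\N^{\partial\Lambda}$ \emph{light} if $\sum_em_e\le L^{d-1/2}$. By Markov's inequality,
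\begin{equation}\label{eq:light}
\mu\big(m(\xi)\text{ is not light}\big)\le2d\rho L^{-1/2}.
\end{equation}

Attach to the cubes independent copies $(m^z,\xi^z)$ of the pair $(m(\xi),\xi_\Lambda)$ under $\mu$. By the law of large numbers, the following statements hold with probability tending to one as $N\to\infty$.
\begin{itemize}
\item[(i)] At most $(2d\rho+1)L^{-1/2}k$ of the vectors $m^z$ are not light.
\item[(ii)] The total number of letters is at most $t:=k(\rho L^d+1)$.
\item[(iii)] For each $i$, the average of $f_i\circ\tau_x$, evaluated on the lengths of the sampled stacks, is within $1/L$ of $\mu(f_i)$. The average is over those $x$ for which $f_i\circ\tau_x$ involves the sites of a single cube only.
\item[(iv)] $\prod_z\mu(\xi^z\mid m^z)\le\exp\big(-k(\Ent_\mu(\xi_\Lambda\mid m)-1)\big)$.
\end{itemize}
Fix a value of $(m^z)$ that satisfies (i) and for which (ii)--(iv) have conditional probability at least $1/2$. Let $\Xi$ be the set of values of $(\xi^z)$ that have positive conditional probability and satisfy (ii)--(iv). By (iv),
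\[
|\Xi|\ge\tfrac12\exp\big(k(\Ent_\mu(\xi_\Lambda\mid m)-1)\big).
\]
By Lemma \ref{lem:replay} and (ii), each element of $\Xi$ has mass at least $(2d)^{-t}$ under $\bigotimes_z\Q_{\Lambda^z,m^z}$. Using \eqref{eq:Delta}, we obtain
\begin{equation}\label{eq:Xi}
\Big(\bigotimes_z\Q_{\Lambda^z,m^z}\Big)(\Xi)\ge\tfrac12e^{-k(\Delta_L(\mu)+1+\log(2d))}\ge e^{-(\CH(\mu)+o(1))N^d}.
\end{equation}

Let $B$ be the union of the cubes for which $m^z$ is light, let $m$ collect their vectors, and let $T=\T_N\setminus B$. The set $T$ is connected. By (i),
\[
|T|=o(1)N^d,\qquad\|m\|\le kL^{d-1/2}(1+d\log L)=o(1)N^d.
\]
Let $\CA$ be the set of restrictions to $B$ of the length functions of elements of $\Xi$. Taking a marginal in \eqref{eq:Xi} gives $\Q_{B,m}(\ell\in\CA)\ge e^{-(\CH(\mu)+o(1))N^d}$.

Apply Proposition \ref{prop:sew} with $x=0$ and $\kappa=\|m\|+2|T|$. Since $\Phi(\kappa,t)=o(1)N^d$, we obtain a time $s\le(\rho+o(1))N^d$ and an event of probability at least $e^{-(\CH(\mu)+o(1))N^d}$. On this event $X_s=0$, the set $T$ is covered, and the local times on $B$ are those of an element of $\Xi$.

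For all but $o(1)N^d$ sites $x$, the function $f_i\circ\tau_x$ involves only one cube of $B$. So (iii) gives (a) when $L$ is large. If $\mu(\xi_0=\varnothing)=0$, every element of $\Xi$ has nonempty stacks everywhere, which gives (b). \qed

\section{Interlacements as entropy maximizers}\label{sec:zero}
To prove Theorem \ref{thm:zero}, we show that independent excursions look locally like interlacements at some level, whatever their entrance points. Let $0\le r<R$. An \emph{$(r,R)$-passage} is a walk that starts at a given site $a$ with $|a|_\infty=r$, stops when it leaves $\Gamma_R$, and is conditioned to stop at a given site $b$.

\begin{lemma}\label{lem:passage}
Consider one of the following two settings.
\begin{itemize}
\item[(i)] $d\ge3$, $A$ is finite and nonempty, $f:\CW^A\to[-1,1]$ has finite support, and $f_*=\sup_{v\ge0}\E_{\mu^v}f(\xi_A)$.
\item[(ii)] $d=2$, $A=\{0\}$, $f=1\{1\le|\xi_0|\le K\}$ for some $K$, and $f_*=0$.
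\end{itemize}
For every $\eps>0$ there are $r<R$, with $A\subset\Gamma_r$, such that the following holds. The stacks left on $A$ by any finite sequence of independent $(r,R)$-passages, with arbitrary endpoints, satisfy $\E f\le f_*+\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:zero} assuming Lemma \ref{lem:passage}]
The inequality $\CH\ge0$ was proved in \eqref{eq:Delta}. The empty configuration clearly has $\CH=0$. Let $d\ge3$. The walks in Section \ref{sec:RI} can be driven by independent letters stored at the sites, so $\mu^v(\xi_A=\zeta)\le(2d)^{-|\zeta|}$ for all $\zeta\in\CW^A$. The same bound holds for any mixture $\mu$ of the $\mu^v$. If the mixing measure has finite mean, then $\mu\in\CM$ and $\Ent_\mu(\xi_A)\ge\rho(\mu)|A|\log(2d)$. Thus $\CH(\mu)=0$.

Conversely, suppose that $\CH(\mu)=0$. Take $A,f,\eps,r,R$ as in Lemma \ref{lem:passage}. For large $L$, choose a set $Y$ of at least $cL^d$ sites such that the cubes $y+\Gamma_{R+1}$, $y\in Y$, are disjoint and contained in $\Lambda=\Lambda_L$.

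Consider a family with law $\Q_{\Lambda,m}$, for any $m$. Remove from its excursions the successive pieces that run from a visit to some $y+\Gamma_r$ to the next exit from $y+\Gamma_R$, and condition on all that remains. The weights factorize, so the removed pieces are independent translated passages, in a known order. The variables $f((\tau_y\xi)_A)$, $y\in Y$, are therefore conditionally independent, with conditional means at most $f_*+\eps$. By Hoeffding's lemma, for $\beta>0$,
\[
\log\Q_{\Lambda,m}\Big[\exp\Big(\beta\sum_{y\in Y}\big(f((\tau_y\xi)_A)-f_*-\eps\big)\Big)\Big]\le\frac{\beta^2|Y|}{2}.
\]
Combining this with \eqref{eq:entineq} and \eqref{eq:Delta} gives
\[
\beta|Y|\big(\E_\mu f(\xi_A)-f_*-\eps\big)\le CL^{d-1}+\beta^2|Y|/2.
\]
Let $L\to\infty$, and then $\beta,\eps\to0$. We obtain
\begin{equation}\label{eq:sep}
\E_\mu f(\xi_A)\le f_*.
\end{equation}
For $d=2$ this says that $\mu(1\le|\xi_0|\le K)=0$ for all $K$, as required.

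Let $d\ge3$ and let $\mu^\infty$ be the zero measure. For fixed $A$ and $\zeta\in\CW^A$, the map $v\mapsto\mu^v(\xi_A=\zeta)$ is continuous on $[0,\infty]$. Hence the $A$-marginals of the mixtures $\int\mu^v\pi(dv)$, with $\pi$ a probability measure on $[0,\infty]$, form a compact convex subset of $[0,1]^{\CW^A}$ in the product topology. The continuous linear functionals for this topology are the finitely supported functions $f$. By \eqref{eq:sep} and the Hahn--Banach theorem, the $A$-marginal of $\mu$ belongs to this subset.

The set $\Pi_A$ of measures $\pi$ that represent this marginal is thus nonempty and compact. Its elements do not charge $\infty$, because $\mu$ has total mass one. It follows that $\Pi_A$ decreases as $A$ increases. Any $\pi\in\bigcap_A\Pi_A$ satisfies $\mu=\int\mu^v\pi(dv)$, and its mean is $\rho(\mu)<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:passage}]
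In setting (ii), take $r=0$. If there is no passage, then $f=0$. Otherwise, the number of visits to $0$ during the first passage is geometric, because it is independent of the exit point. Its mean is the killed Green function $g_{\Gamma_R}(0,0)$. Thus $\E f\le K/g_{\Gamma_R}(0,0)$, which tends to zero by recurrence.

In setting (i), note that $f_*\ge0$, since $\E_{\mu^v}f\to0$ as $v\to\infty$. Let $K$ bound the total number of letters on the support of $f$. Put $\sigma_0=\max(2K+2,4/\eps)$ and $\eps'=\eps/(4\sigma_0)$.

As $|a|\to\infty$, the probability that a walk from $a$ visits $A$ tends to zero, and the conditional law of its entrance point tends to $\bar e_A$ \cite[Theorem 2.1.3]{Law}. So we can fix $r$, with $A\subset\Gamma_r$, such that an infinite walk from any $a$ with $|a|_\infty=r$ has the following property.
\begin{itemize}
\item[($\star$)] It visits $A$ with probability less than $\eps'$. Given that it does, the law of its stacks on $A$ is at total variation distance less than $\eps'$ from $\chi_A$.
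\end{itemize}

We claim that all $(r,R)$-passages satisfy ($\star$) when $R$ is large. Let $\varphi(x)$ be the probability that a walk from $x$ leaves $\Gamma_R$ at $b$. This function is positive and harmonic in $\Gamma_R$. Fix $R'>r$. By Harnack's inequality and the difference estimate \cite[Theorems 1.7.1 and 1.7.2]{Law}, $\varphi(x)/\varphi(x')\to1$ as $R\to\infty$, uniformly in $b$ and in $x,x'\in\Gamma_{R'+1}$.

Until it leaves $\Gamma_{R'}$, at a site $x$, the passage has density $\varphi(x)/\varphi(a)$ with respect to the free walk. It visits $A$ after that time with probability at most $\P_x(X\text{ visits }A)\max_A\varphi/\varphi(x)$. Let $R\to\infty$ and then $R'\to\infty$. We find that the stacks of the passage on $A$ converge in total variation to those of the infinite walk from $a$, uniformly in $b$. There are finitely many $a$, each with a positive probability of visiting $A$, so the claim follows.

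Now let $p_i$ be the probability that the $i$-th passage visits $A$, and let $\sigma=\sum_ip_i$. If $\sigma\ge\sigma_0$, Chebyshev's inequality shows that more than $K$ passages visit $A$ with probability at least $1-4/\sigma\ge1-\eps$. On that event $f=0$, so $\E f\le\eps$.

Suppose that $\sigma<\sigma_0$. By ($\star$), replacing the nonempty contributions with independent samples from $\chi_A$ costs at most $\eps'\sigma$ in total variation. By Le Cam's inequality, replacing their number with a Poisson$(\sigma)$ variable costs at most $\sum_ip_i^2\le\eps'\sigma$. The resulting law is that of $\xi_A$ under $\mu^v$, with $v=\sigma/\capacity(A)$. Hence $\E f\le f_*+4\eps'\sigma_0=f_*+\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
By Theorem \ref{thm:zero}, the zeros of $\CJ$ in $\CP_u$ are the local time laws of the mixtures $\int\mu^v\pi(dv)$ with $\int v\,\pi(dv)\le u$. If $a>\hat\vartheta(u)$, the compact set $\{\nu:\nu(f)\ge a\}$ contains no zero, so the lower semicontinuous function $\CJ$ has a positive infimum on it. If $a<\hat\vartheta(u)$, the open set $\{\nu:\nu(f)>a\}$ contains a zero. Apply Theorem \ref{thm:ldp}.
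\end{proof}

\section{Covering via cutting and sewing}\label{sec:surgery}
\subsection{Proof of Proposition \ref{prop:cut}}
Choose $\beta\in(0,\eta)$ so small that the number of pairs $(B,m)$ with $|V\setminus B|+\|m\|\le\beta n$ is at most $e^{\eta n}$. This is possible because $m$ has at most $Dn$ coordinates, whose sum is at most $\beta n$, so that the number of pairs is at most $\exp(C\beta\log(e/\beta)n)$. Put $K_0=\max(1,8u/\beta)$, and choose $K_1$ such that
\begin{equation}\label{eq:K1}
\int_{K_0}^{K_1}\frac{dK}{K(1+\log K)}>\frac{8Du}{\beta}.
\end{equation}

We associate a pair $(B,m)$ with each path $X_0,\dots,X_t$, where $t=\lfloor un\rfloor$. Let $v_y$ be the number of visits of the path to $y$, and let $v^*_y$ be the maximum of $v$ over the neighbours of $y$. Then $\sum_yv_y\le2un$ and $\sum_yv_y^*\le2Dun$. Define
\[
F(K)=\sum_yv_y\,1\{v_y\le K<v_y^*\}.
\]
Since $a\log(b/a)\le b$ for $0<a<b$,
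\[
\int_0^\infty F(K)\,\frac{dK}{K}=\sum_{y:\,0<v_y<v_y^*}v_y\log\frac{v_y^*}{v_y}\le2Dun.
\]
By \eqref{eq:K1}, some $K\in[K_0,K_1]$ satisfies $(1+\log K)F(K)\le\beta n/4$. Choose such a $K$ by a fixed rule, and set
\[
V\setminus B=Z\cup\{X_0,X_t\}\cup\{y:v_y>K\}.
\]
For $e\in\partial B$, let $m_e$ be the number of times the path crosses $e$.

We have $|V\setminus B|\le\eps n+2+\beta n/4$. Each $m_e$ is at most $K$. A vertex of $B$ with a neighbour outside $B$ either satisfies $v_y\le K<v_y^*$ or is adjacent to $Z\cup\{X_0,X_t\}$. Therefore
\[
\|m\|\le(1+\log K)\big(F(K)+DK(\eps n+2)\big)\le\frac{\beta n}{4}+DK_1(1+\log K_1)(\eps n+2).
\]
For small $\eps$ and large $n$, we get $|V\setminus B|+\|m\|\le\beta n$ for every path. By the choice of $\beta$, there is a fixed pair $(B,m)$ such that the event
\[
E=\{\text{the path covers $G$ and its associated pair is }(B,m)\}
\]
has probability at least $e^{-\eta n}\P_x(\frC(G)\le un)$. We may take this pair to be associated with some path from $x$, so that $x\notin B$ and $B\cap Z=\emptyset$.

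For this fixed $B$, construct the walk as follows. Attach to each $e\in\partial B$ an independent sequence of independent excursions of type $e$. Outside $B$, move by independent uniform steps. At the $i$-th crossing of $e$, follow the $i$-th excursion attached to $e$.

On $E$ we have $X_t\notin B$, so by time $t$ the walk has used exactly the first $m_e$ excursions of each type $e$, each in full. These excursions cover $B$, and their total local time is at most $un$. Their joint law is $\Q_{B,m}$, which proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop:sew}}
Fix a spanning tree of $T$, and let $M=\sum_em_e$. We map each $m$-family $\gamma$ with $\ell\in\CA$ to a closed path $w(\gamma)$.

\smallskip\noindent\emph{Construction of the path.} Form an undirected multigraph on $T$ with one edge for each excursion of $\gamma$, joining its two endpoints. Loops are allowed. The set $O$ of vertices of odd degree has even size. Add one copy of a tree edge if each of its two sides contains an odd number of vertices of $O$, and add two copies otherwise.

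Modulo $2$, the number of copies added at a vertex $y$ is the sum of the numbers of vertices of $O$ in the branches at $y$. This sum is $|O\setminus\{y\}|$, which is odd exactly when $y\in O$. So all degrees are now even, and the multigraph is connected.

Choose an Euler circuit from $x$ by a fixed rule. Replace each excursion edge with the excursion itself or with its reversal, according to the direction in which the circuit traverses it. The resulting path $w(\gamma)$ starts and ends at $x$ and visits all of $T$. Its local time off $T$ is $\ell$, and its length is at most $|\ell|+M+2|T|\le t+\kappa$.

\smallskip\noindent\emph{Probability of the path.} The steps taken from the interior points of the excursions contribute exactly $\Q_{B,m}(\gamma)$, whatever the directions. There are at most $M+2|T|\le\kappa$ other steps. Hence the walk from $x$ begins with $w(\gamma)$ with probability at least $D^{-\kappa}\Q_{B,m}(\gamma)$.

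\smallskip\noindent\emph{Recovery of the family.} Let $w$ have length $s\le t+\kappa$. To recover $\gamma$ from $w=w(\gamma)$, first specify which steps come from tree edges. There are at most
\[
\sum_{j\le\kappa}\binom sj\le\big(e(1+t/\kappa)\big)^{\kappa}
\]
choices. The remaining steps split uniquely into excursions, at the visits to $V\setminus B$. Next specify which excursions were reversed, in at most $2^M\le2^\kappa$ ways. Their types are then known. Finally, specify the indices of the excursions of each type, in at most $\prod_em_e!\le e^{\|m\|}\le e^\kappa$ ways. Thus $w$ has at most $(2e^2(1+t/\kappa))^\kappa$ preimages.

\smallskip
There are at most $t+\kappa+1$ possible lengths. For one of them, say $s$, the families mapped to paths of length $s$ have total mass at least $\Q_{B,m}(\ell\in\CA)/(t+\kappa+1)$. Distinct paths of length $s$ define disjoint events. The probability in the proposition is therefore at least
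\[
\frac{\Q_{B,m}(\ell\in\CA)}{(t+\kappa+1)\big(2e^2D(1+t/\kappa)\big)^{\kappa}}.
\]
Since $\kappa\ge2$, we have $t+\kappa+1\le(2(1+t/\kappa))^\kappa$, and the result follows. \qed

\section{Table of symbols}\label{sec:symbols}
\begin{center}
\begin{tabular}{lll}
\hline
Symbol & Section & Meaning\\
\hline
$\xi^t$, $\ell^t$ & 0 & Stacks and local times of the walk\\
$\CM$, $\rho$, $\CH$ & 0 & Invariant admissible laws, their density and their cost\\
$\CR_N$, $\CJ$ & 0 & Empirical field and its rate function\\
$\Q_{B,m}$, $\|m\|$ & 1.1 & Law of independent excursions, size of the entrance data\\
$\Phi$ & 1.1 & Cost of sewing\\
$\Delta_L$ & 1.3 & Relative entropy in a cube\\
$\mu^v$, $\chi_A$ & 0, 1.4 & Stacks of interlacements and of one trajectory\\
\hline
\end{tabular}
\end{center}

\appendix
\section{Differentiability of the rate}\label{app:smooth}
We work in the setting of Theorem \ref{thm:local}. For $\lambda>0$, let
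\[
Z_n(\lambda)=\sum_{t\ge0}e^{-\lambda t}\,\P_{x_n}(\frC(G_n)\le t)=\sum_wp(w)e^{-\lambda|w|}.
\]
The second sum is over all finite covering paths $w$ from $x_n$, with length $|w|$ and probability $p(w)$. Split the first sum into intervals of length $\delta|G_n|$ and use the limit proved in Section \ref{sec:local}. Letting $\delta\to0$ gives
\begin{equation}\label{eq:psi}
\lim_{n\to\infty}\frac{\log Z_n(\lambda)}{|G_n|}=\psi(\lambda):=\sup_{u>u_c}\big(-I(u)-\lambda u\big).
\end{equation}
If $I$ had a corner, or if $I'(u_c+)$ were finite, then $\psi$ would be affine on some interval of $(0,\infty)$. So it suffices to prove that $\psi$ is strictly convex.

The second derivative of $\log Z_n$ is the variance of $|w|$ under the weights $p(w)e^{-\lambda|w|}$. Fix a maximal matching of $G_n$. It has at least $|G_n|/(2D)$ edges. For a matching edge $f=\{y,y'\}$, consider the first maximal time interval that $w$ spends in $\{y,y'\}$. Write the number of steps in this interval as $2j_f$ or $2j_f+1$. These intervals are disjoint for distinct $f$.

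Condition on the reduced path obtained by setting every $j_f$ to zero. The covering constraint then reads $j_f\ge1$ for those $f$ with an endpoint missed by the reduced path, and $j_f\ge0$ for the others. So the $j_f$ are conditionally independent geometric variables, possibly shifted by one, with ratios
\[
r_f=\frac{e^{-2\lambda}}{\deg(y)\deg(y')}\ge\frac{e^{-2\lambda}}{D^2}.
\]
The variance of $2j_f$ is at least $4r_f$. Hence $(\log Z_n)''(\lambda)\ge2D^{-3}e^{-2\lambda}|G_n|$, and $\psi$ is strictly convex. \qed

\section{Finite-volume estimates on the torus}\label{app:finite}
\begin{lemma}\label{lem:infty}
For $d\ge2$, $I_d(u)\to0$ as $u\to\infty$.
\end{lemma}
\begin{proof}
Let $\Lambda=\Lambda_L$, and set $m_e=M:=\lceil\log^3L\rceil$ for all $e\in\partial\Lambda$. The killed Green function $g_\Lambda$ is symmetric. Decomposing a walk from $x\in\Lambda$ according to its exit edge therefore gives $\sum_{(s,y)\in\partial\Lambda}g_\Lambda(y,x)=2d$. Thus $\Q_{\Lambda,m}[|\ell|]=2dML^d$. An excursion of type $(s,y)$ visits $x$ with probability $g_\Lambda(y,x)/g_\Lambda(x,x)$, and $g_\Lambda(x,x)\le C\log L$. Hence
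\[
\Q_{\Lambda,m}(\ell_x=0)\le\exp\big(-2dM/g_\Lambda(x,x)\big)\le e^{-c\log^2L}.
\]
For large $L$, a union bound and Markov's inequality show that $\Lambda$ is covered and $|\ell|\le4dML^d$ with probability at least $1/3$.

Use this $m$ in every cube of the $L$-tiling. Apply Proposition \ref{prop:sew} with $T$ the complement of the cubes, $t=4dMN^d$ and $\kappa=CL^{-1}(\log L)^4N^d$. For large $L$ we get
\[
I_d(4dM+1)\le L^{-d}\log3+CL^{-1}\log^5L,
\]
which tends to zero.
\end{proof}

Let $\psi$ be as in \eqref{eq:psi}, for the tori. By convex duality, $I_d(u)=\sup_{\lambda>0}(-\psi(\lambda)-\lambda u)$. Define
\[
w_L(m)=\Q_{\Lambda_L,m}\big[e^{-\lambda|\ell|};\ \ell\ge1\text{ on }\Lambda_L\big],\qquad
\psi_L(\lambda)=L^{-d}\max_{m\text{ light}}\log w_L(m).
\]
The maximum is over a finite set. Each $w_L(m)$ can be computed by inclusion--exclusion over the unvisited sites and by solving finite linear systems.

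\begin{prop}\label{prop:finite}
For $d\ge2$, $\lambda>0$ and $L\ge L_0(\lambda)$, we have $|\psi(\lambda)-\psi_L(\lambda)|\le C(\lambda)L^{-1/2}\log^2L$.
\end{prop}
\begin{proof}
Choose $u>1$ with $-I_d(u)-\lambda u\ge\psi(\lambda)-1/L$, and let $\mu$ be a minimizer in \eqref{eq:var}. Following a Hamiltonian path shows that $\psi(\lambda)\ge-\log(2d)-\lambda$, so $u\le C$. Apply \eqref{eq:entineq} with $\phi=-\lambda|\xi_\Lambda|$ if no stack in $\Lambda$ is empty, and $\phi=-\infty$ otherwise. Together with \eqref{eq:Delta} and $w_L\le1$, this gives
\[
L^d\big(\psi(\lambda)-C/L\big)\le\E_\mu\log w_L(m)\le\mu(m\text{ is light})\,L^d\psi_L(\lambda).
\]
By \eqref{eq:light}, $\psi_L(\lambda)\ge\psi(\lambda)-CL^{-1/2}$.

For the converse, use a light vector attaining the maximum in each of the $k$ cubes of the $L$-tiling. Let $B$ be the union of these cubes and $m$ the combined vector. Then
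\[
\sum_{t\ge0}e^{-\lambda t}\,\Q_{B,m}\big(\ell\ge1\text{ on }B,\ |\ell|=t\big)=e^{kL^d\psi_L(\lambda)}\ge e^{N^d\psi_L(\lambda)}\ge e^{-CN^d}.
\]
Hence some $t\le CN^d$ contributes at least a fraction $cN^{-d}$ of the sum. Apply Proposition \ref{prop:sew} with this $t$, with $T=\T_N\setminus B$, and with $\kappa=CL^{-1/2}(\log L)N^d$. For large $N$ it gives
\[
e^{-\lambda(t+\kappa)}\,\P(\frC_N\le t+\kappa)\ge\exp\big(N^d(\psi_L(\lambda)-CL^{-1/2}\log^2L)\big).
\]
Letting $N\to\infty$ and using \eqref{eq:psi} completes the proof.
\end{proof}

\end{document}
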